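\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stationary subordination and ergodic Feynman-Kac formulae]{Stationary subordination and ergodic Feynman-Kac formulae for generalized time-fractional evolution equations}
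\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic solutions of evolution equations with memory,
$$u(t)=u_0+\int_0^t\KK(t-s)Lu(s)\,ds .$$
The standard solutions either age (Markov processes time-changed by inverse subordinators) or are not ergodic (randomly scaled processes). We show that the equation imposes neither feature. For every completely monotone kernel $\KK$ with at most an integrable power singularity, and every generator $L$ of a reversible Markov process, the equation governs a strictly stationary process, and a Feynman-Kac formula holds for arbitrary bounded potentials. If $L$ is ergodic and nontrivial, this process can be chosen mixing if and only if $\KK$ is not integrable. We also construct a rough path with stationary increments which represents the solutions through differential equations with arbitrary, non-commuting, smooth vector fields. For the Caputo kernel it is self-similar and mixing, and has the marginals and the covariance of grey Brownian motion. The random time change is replaced by a stationary random tree, obtained by folding and cutting the time axis. Conversely, a memory kernel admits stationary solutions for all reversible $L$ only if such a tree exists.
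\end{abstract}

\maketitle

\section{Introduction}

Subdiffusion in a force field is commonly described by the time-fractional Fokker-Planck equation~\cite{MBK}, whose backward form is
\begin{equation}\label{eq:frac}
u(t)=u_0+\int_0^t\frac{(t-s)^{\beta-1}}{\Gamma(\beta)}\,Lu(s)\,ds,\qquad\beta\in(0,1],
\end{equation}
with $L=\frac12\Delta-\nabla U\cdot\nabla$. The equation prescribes only the law of the position at time $t$ given the position at time $0$, so many processes are compatible with it. In single particle tracking two further properties matter: whether the statistics depend on the moment when the observation begins (\emph{ageing}), and whether time averages along one trajectory agree with ensemble averages (\emph{ergodicity}); see~\cite{MJCB}.

The classical stochastic solution of~\eqref{eq:frac} is the Markov process generated by $L$, time-changed by an inverse stable subordinator. This construction works for every Markov generator and for a wide class of convolution kernels~\cite{BM,MSch}, but the resulting process ages. If the subordinator has finite mean, a suitable initial delay produces stationary and mixing increments~\cite{MagS}. The delay, however, changes the governing equation.

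Stationary increments are the main attraction of a second class of models, the \emph{randomly scaled Gaussian processes}. Its prototype is the generalized grey Brownian motion (GGBM) $\sqrt{A_\beta}\,B^{\alpha/2}$ of~\cite{MM,MP}. Here $B^{\alpha/2}$ is a fractional Brownian motion, and $A_\beta$ is an independent random variable whose Laplace transform is the Mittag-Leffler function $E_\beta(-\cdot)$. For $\alpha=\beta$ one obtains grey Brownian motion, which is governed by~\eqref{eq:frac} with $L=\frac12\Delta$. The frozen factor $A_\beta$ destroys ergodicity, and this has been proposed as an origin of fractional kinetics~\cite{MPPMP}. Mura and Pagnini~\cite{MP} noted the lack of ergodicity and asked whether GGBM is the only process with stationary increments governed by its equation. Random scaling has been extended to stable generators and homogeneous kernels~\cite{PP,BB}. A random scaling of time gives the para-Markov chains of~\cite{FRST}, which solve~\eqref{eq:frac} when $L=-(-G)^\beta$ for another generator $G$. For the orders $\beta=2^{-n}$ there are also solutions based on iterated Brownian motion~\cite{Bu,AZ,BMN,OB}.

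Bender, Bormann and Butko~\cite{BBB} proved a subordination principle for the general equation
\begin{equation}\label{eq:main}
u(t)=u_0+\int_0^tk(t,s)Lu(s)\,ds,\qquad t>0,
\end{equation}
and derived from it Feynman-Kac formulae whose driving process has stationary increments. These formulae need a homogeneous kernel and a constant potential. For variable coefficients they are one-dimensional, since they rest on the Doss-Sussmann transformation (Example~3.2 and Proposition~3.1 of~\cite{BBB}). In all other cases only time-changed Markov processes are available there. This leads to the question whether equation~\eqref{eq:main}, with a general memory and a general operator $L$, can describe a stationary and ergodic motion.

In this paper we answer the question affirmatively for completely monotone convolution kernels (under a mild bound at zero) and all reversible $L$. An increasing time change cannot achieve this, because with stationary increments its mean would be linear. We therefore let the operational time move on a \emph{tree}. We construct a shift-invariant random tree pseudometric $D$ on the time axis such that $D(s,t)$ has exactly the law of the inverse subordinator at time $|t-s|$. A reversible Markov process can be indexed by this tree, and it then solves the equation from every starting time. We also show that trees cannot be avoided.

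Markov processes indexed by trees are classical, see e.g.~\cite{LG}; the new object is the tree $D$. Its construction uses the exponential representation of complete Bernstein functions, which was employed in~\cite{Mar,DS} to build nested regenerative sets. For the kernel in~\eqref{eq:frac}, our construction restricted to two time points is a nonconservative fragmentation of Filippov's type, cf.~\cite{BG}.

Section~\ref{sec:main} contains the main results. In Section~\ref{sec:rough} we obtain Feynman-Kac formulae in any dimension in terms of differential equations driven by a mixing noise, and discuss examples and the limits of the theory. All proofs are given in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

We first recall the setting of~\cite{BBB}.

\begin{assumption}\label{ass:k}
The kernel $k$ is Borel measurable, and there are $\alpha^*\in[0,1)$ and $\eps>0$ such that $t^{\alpha^*-1/(1+\eps)}\|k(t,\cdot)\|_{L^{1+\eps}(0,t)}$ is bounded on every interval $(0,T]$. Put
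$$
c_0(t):=1,\qquad c_n(t):=\int_0^tk(t,s)c_{n-1}(s)\,ds,\qquad \Phi(t,\lambda):=\sum_{n\geq0}c_n(t)\lambda^n .
$$
For every $t\geq0$ there is a random variable $A(t)\geq0$ with $\E[e^{-\lambda A(t)}]=\Phi(t,-\lambda)$ for all $\lambda\geq0$.
\end{assumption}

By~\cite{BB}, the bound on $k$ alone implies that $\Phi(t,\cdot)$ is entire and that $\Phi(\cdot,-\lambda)$ is the only locally bounded solution of
\begin{equation}\label{eq:scalar}
\phi(t)=1-\lambda\int_0^tk(t,s)\phi(s)\,ds .
\end{equation}
The subordination principle \cite[Theorem~2.1]{BBB} states the following. If Assumption~\ref{ass:k} holds, $L$ generates a strongly continuous semigroup $(T_a)_{a\geq0}$ on a Banach space, and $u_0\in\Dom(L)$, then equation~\eqref{eq:main} is solved by
\begin{equation}\label{eq:sub}
u(t)=\Phi(t,L)u_0:=\E\big[T_{A(t)}u_0\big].
\end{equation}

A \emph{tree pseudometric} is a pseudometric $\delta$ which satisfies the four-point condition
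$$
\delta(t_1,t_2)+\delta(t_3,t_4)\leq\max\big\{\delta(t_1,t_3)+\delta(t_2,t_4),\ \delta(t_1,t_4)+\delta(t_2,t_3)\big\}.
$$
For a family of random variables indexed by times or pairs of times, let $\theta_T$ shift all time indices by $T$. The family is \emph{stationary} if its law is invariant under all $\theta_T$. It is \emph{mixing} if, in addition, $\E[\varphi\cdot\psi\circ\theta_T]\to\E[\varphi]\,\E[\psi]$ as $T\to\infty$ for all square integrable functionals $\varphi,\psi$.

\begin{definition}
Let Assumption~\ref{ass:k} hold. A \emph{stationary clock} for $k$ is a stationary family $D=(D(s,t))_{s,t\in\R}$ such that $D$ is a.s.\ a tree pseudometric on each finite set of times, and $D(s,t)$ has the law of $A(|t-s|)$ for all $s,t$.
\end{definition}

\begin{assumption}\label{ass:cm}
We have $k(t,s)=\KK(t-s)$, where $\KK\not\equiv0$ is completely monotone and $\KK(t)\leq Ct^{\kappa-1}$ on $(0,1]$ for some $C>0$ and $\kappa\in(0,1]$. We write $K(t):=\int_0^t\KK(s)\,ds$ for $t\in[0,\infty]$.
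\end{assumption}

For completely monotone $\KK$, this bound at zero is equivalent to the bound in Assumption~\ref{ass:k}. The variables $A(t)$ then exist and can be taken to be an inverse subordinator; their existence also follows from the proof below. Thus Assumption~\ref{ass:cm} describes all nonzero completely monotone convolution kernels within the framework of~\cite{BBB}.

\begin{theorem}\label{thm:clock}
Under Assumption~\ref{ass:cm} there is a stationary clock $D$ for $k$ with the following properties.

\noindent(i) Almost surely, $D$ is a tree pseudometric on $\R$, and $D(s,t)/|t-s|^{\kappa'}$ is bounded on bounded sets for every $\kappa'\in(0,\kappa)$.

\noindent(ii) Suppose $K(\infty)=\infty$, and let $T\to\infty$. Then $D(0,T)\to\infty$ in probability. For all finite $F_1,F_2\subset\R$, the joint law of $D|_{F_1}$ and $D|_{F_2+T}$ converges in total variation to the product of the laws of $D|_{F_1}$ and $D|_{F_2}$.

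\noindent(iii) If $\KK(t)=t^{\beta-1}/\Gamma(\beta)$ with $\beta\in(0,1]$, then $D(c\,\cdot,c\,\cdot)$ and $c^\beta D$ have the same law for every $c>0$.
\end{theorem}

We now use the clock to solve equation~\eqref{eq:main}.

\begin{assumption}\label{ass:xi}
The process $\xi$ is a conservative time-homogeneous Markov process with c\`adl\`ag paths in a Polish space $Q$, reversible with respect to a probability measure $m$. Its semigroup on $L^2(m)$ is $(T^0_a)_{a\geq0}$, with generator $L_0$.
\end{assumption}

We call $\xi$ \emph{ergodic} if the kernel of $L_0$ consists of the constants. A \emph{stationary stochastic solution} is a stationary process $(X_t)_{t\in\R}$ with marginal $m$ such that $\E[f(X_t)\,|\,X_0]=\Phi(t,L_0)f(X_0)$ for all $t\geq0$ and $f\in L^2(m)$.

\begin{theorem}\label{thm:rev}
Let Assumptions~\ref{ass:k} and~\ref{ass:xi} hold and let $D$ be a stationary clock for $k$. There are probability measures $(\PP^x)_{x\in Q}$, a $Q$-valued process $(X_t)_{t\in\R}$ and random finite measures $(\Lambda_{s,t})_{s,t\in\R}$ on $Q$ such that, under $\PP^x$, the clock has the given law and $X_0=x$, and such that:

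\noindent(i) Under $\PP^m:=\int\PP^x\,m(dx)$ the triple $(D,X,\Lambda)$ is stationary, and $X$ is a stationary stochastic solution.

\noindent(ii) For every bounded Borel function $V$ on $Q$ and every $u_0\in\Dom(L_0)$, equation~\eqref{eq:main} with $L=L_0+V$ is solved in $L^2(m)$ by
\begin{equation}\label{eq:FK}
u(t,x):=\E^x\left[u_0(X_t)\exp\left(\int_QV\,d\Lambda_{0,t}\right)\right].
\end{equation}

\noindent(iii) Let Assumption~\ref{ass:cm} hold with $K(\infty)=\infty$, let $D$ be the clock of Theorem~\ref{thm:clock}, and let $\xi$ be ergodic. Then $(D,X,\Lambda)$ is mixing under $\PP^m$.

\noindent(iv) Let Assumption~\ref{ass:cm} hold with $K(\infty)<\infty$, and suppose that $m$ is not a point mass. Then no stationary stochastic solution is ergodic.
\end{theorem}

\begin{remark}
In the situation of (iii), the solution can be read off from a single trajectory of $(X,\Lambda)$. By Birkhoff's theorem, for $v\in L^2(m)$ and $t>0$,
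$$
\frac1n\sum_{j=1}^nv(X_j)\,u_0(X_{j+t})\,e^{\int V\,d\Lambda_{j,j+t}}\longrightarrow\int_Qv(x)u(t,x)\,m(dx)\qquad\PP^m\text{-a.s.}
$$
In particular, the fractional Fokker-Planck equation~\eqref{eq:frac} with a confining potential is the exact governing equation of a process with neither ageing nor ergodicity breaking.

The measure $\Lambda_{s,t}$ is the occupation measure along the geodesic from $s$ to $t$ in the tree; the excursions into side branches are not counted. The plain weight $\exp(\int_0^tV(X_s)\,ds)$ cannot work for any process, since constant $V$ and $u_0$ would force $\Phi(t,\lambda)=e^{\lambda t}$.
\end{remark}

There is a parallel statement for L\'evy processes. A L\'evy process $\xi$ on a Polish group has independent stationary increments $\xi_a^{-1}\xi_{a+b}$. It is \emph{symmetric} if $\xi_a^{-1}$ and $\xi_a$ have the same law.

\begin{corollary}\label{cor:levy}
Let Assumption~\ref{ass:cm} hold, let $D$ be the clock of Theorem~\ref{thm:clock}, and let $\xi$ be a symmetric L\'evy process on a Polish group. There is a process $(X_t)_{t\in\R}$, equal to the unit at $t=0$, such that $X_s^{-1}X_t$ has the law of $\xi_{D(s,t)}$ conditionally on $D$. The family $(D(s,t),X_s^{-1}X_t)_{s,t\in\R}$ is stationary, and it is mixing if $K(\infty)=\infty$.

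In particular, let $\beta,\gamma\in(0,1]$ and $L=-(-\frac12\Delta)^\gamma$ on $\R^d$. Then~\eqref{eq:frac} is solved by $\E[u_0(x+X_t)]$ for a $\frac\beta{2\gamma}$-self-similar process $X$ with stationary and mixing increments.
\end{corollary}

For $\gamma=1$ this answers the question of Mura and Pagnini in the negative for all $\alpha=\beta\in(0,1)$, by a mixing example. Our next result is a converse. It applies to all kernels of~\cite{BBB}, whether of convolution type or not.

\begin{theorem}\label{thm:converse}
Under Assumption~\ref{ass:k} the following are equivalent:

\noindent(a) The kernel $k$ admits a stationary clock.

\noindent(b) A stationary stochastic solution exists for every $\xi$ as in Assumption~\ref{ass:xi}.

\noindent(c) A stationary stochastic solution exists for every continuous-time simple random walk, with arbitrary jump rate, on a finite connected regular graph.
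\end{theorem}

\section{Feynman-Kac formulae based on a mixing rough path and further remarks}\label{sec:rough}

We now construct one noise which serves for all diffusion operators at once. We follow the rough path terminology of~\cite{FV}. Let Assumption~\ref{ass:cm} hold and let $D$ be the clock of Theorem~\ref{thm:clock}. Fix a non-integer $p>\max\{3,2/\kappa\}$ and put $N:=\lfloor p\rfloor$. Let $B$ be a Brownian motion in $\R^d$. Its iterated Stratonovich integrals up to order $N$ form a symmetric L\'evy process $\bB$ on the free nilpotent group $G^N(\R^d)$. Let $\bX$ be the process which Corollary~\ref{cor:levy} associates with $\bB$, and let $X$ be its first level.

Let $\sigma_1,\dots,\sigma_d\in C_b^\infty(\R^n,\R^n)$, $b\in C_b^\infty(\R^n,\R^d)$ and $V\in C_b(\R^n)$. We consider
\begin{equation}\label{eq:L}
L=\frac12\sum_{i=1}^d(\sigma_i\cdot\nabla)^2+\sum_{i=1}^db_i\,\sigma_i\cdot\nabla+V .
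\end{equation}
Every uniformly elliptic operator with $C_b^\infty$ coefficients has this form. To be precise, let $\zeta^x$ solve $d\zeta=\sum_i\sigma_i(\zeta)\circ dB^i$ with $\zeta_0=x$. Then $L$ denotes the generator of the strongly continuous semigroup
\begin{equation}\label{eq:classical}
T_af(x)=\E\left[f(\zeta^x_a)\exp\left(\int_0^ab(\zeta^x_v)\cdot dB_v+\int_0^a\big(V-\tfrac12|b|^2\big)(\zeta^x_v)\,dv\right)\right]
\end{equation}
on the space of continuous functions vanishing at infinity.

For fixed $t>0$ define, for $s\in[0,t]$ and $a\in[0,D(0,t)]$,
$$
\ell_t(s):=\max_{0\leq r\leq s}\tfrac12\big(D(0,r)+D(0,t)-D(r,t)\big),\qquad\tau_a:=\min\{s\geq0:\ell_t(s)\geq a\}.
$$
The function $\ell_t$ is continuous and nondecreasing, with $\ell_t(0)=0$ and $\ell_t(t)=D(0,t)$. It records the progress of the clock along the geodesic from $0$ to $t$.

\begin{theorem}\label{thm:rough}
(i) The process $\bX$ has a version which is a geometric $1/p$-H\"older rough path on bounded intervals. Its increments are stationary, they are mixing if $K(\infty)=\infty$, and
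$$
\E[X_s^iX_t^j]=\tfrac12\delta_{ij}\big(K(|s|)+K(|t|)-K(|t-s|)\big).
$$
For the kernel in~\eqref{eq:frac}, $\bX$ is $\beta/2$-self-similar, and $X$ has the one-time marginals and the covariance of grey Brownian motion.

\noindent(ii) Let $Z^x$ be the solution of the rough differential equation
\begin{equation}\label{eq:rde}
dZ_t=\sum_{i=1}^d\sigma_i(Z_t)\,d\bX^i_t,\qquad Z_0=x .
\end{equation}
Fix $t>0$ and put $W_a:=X_{\tau_a}$. Conditionally on $D$, the process $(W_a,Z^x_{\tau_a})_{a\leq D(0,t)}$ has the law of $(B_a,\zeta_a^x)_{a\leq D(0,t)}$. Its terminal value is a.s.\ $(X_t,Z^x_t)$.

\noindent(iii) For $u_0\in\Dom(L)$, equation~\eqref{eq:main} with the operator~\eqref{eq:L} is solved by
$$
u(t,x)=\E\left[u_0(Z^x_t)\exp\left(\int_0^{D(0,t)}b(Z^x_{\tau_a})\cdot dW_a+\int_0^t\big(V-\tfrac12|b|^2\big)(Z^x_s)\,d\ell_t(s)\right)\right].
$$
In particular, $u(t,x)=\E[u_0(Z_t^x)]$ if $b=0$ and $V=0$.
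\end{theorem}

\begin{remark}
For $\KK\equiv1$ we have $D(s,t)=|t-s|$ and $\ell_t(s)=s$, and (iii) is the classical formula. For $n=d=1$, constant $b$ and $V$, and homogeneous $k$, a formula of this kind with a randomly scaled noise is given in \cite[Proposition~3.1 and Remark~3.1]{BBB}. There the solution of the differential equation is a function of the current value of the noise, which fails for non-commuting vector fields. Theorem~\ref{thm:rough} also has no restriction on the roughness. By contrast, the piecewise linear approximations of multidimensional fractional Brownian motion do not converge to a rough path when the Hurst parameter $\beta/2$ is at most $1/4$, see~\cite{CQ}.
\end{remark}

\begin{example}
Let $\widehat\KK$ denote the Laplace transform. For decreasing $\KK$ we have $t\KK(t)\leq K(t)\leq e\widehat\KK(1/t)$. Hence Assumption~\ref{ass:cm} holds exactly when $h:=1/\widehat\KK$ is a complete Bernstein function with $h(q)\geq cq^\kappa$ for $q\geq1$ and some $c>0$. Moreover, $K(\infty)=\infty$ means $h(0+)=0$. Both conditions hold for
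$$
h(q)=\int_{(0,1]}q^\beta\mu(d\beta),\qquad h(q)=\Big(\sum_{j=1}^nb_jq^{-\beta_j}\Big)^{-1},\qquad h(q)=(q+c)^\beta-c^\beta,
$$
where $\mu\neq0$ is a finite measure, $b_j,c>0$ and $\beta,\beta_j\in(0,1]$. So multi-term, distributed order and tempered equations all have mixing stochastic solutions. This includes every explicit convolution kernel listed in~\cite{BBB}.
\end{example}

\begin{example}
The GGBM kernel with parameters $\alpha\in(0,2)$ and $\beta\in(0,1]$ has $A(t)=A_\beta t^\alpha$, see~\cite{BBB}, and $\E[A_\beta^s]=\Gamma(1+s)/\Gamma(1+\beta s)$. Let $D_\alpha$ be the clock of Theorem~\ref{thm:clock} for $\KK(t)=t^{\alpha-1}/\Gamma(\alpha)$. Comparing moments, we find the stationary clocks
$$
(A_{\beta/\alpha})^\alpha D_\alpha(s,t)\quad(\beta\leq\alpha\leq1),\qquad\sqrt{2A_{2\beta}}\;|B_t^\alpha-B_s^\alpha|\quad(\beta\leq\tfrac12,\ \alpha<1),
$$
with independent factors; in general they are not ergodic. For $\alpha>1$ there is no clock, because $t\mapsto\E[D(0,t)]$ must be subadditive. So for $\beta\leq1/2$ the conditions of Theorem~\ref{thm:converse} hold if and only if $\alpha\leq1$. We leave open the case $\alpha<\beta$ with $\beta\in(1/2,1)$.
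\end{example}

\begin{remark}
(i) Symmetry cannot simply be dropped. For $L=\frac12\partial_x^2+w\partial_x$ with $w\neq0$, a process whose marginals are given by~\eqref{eq:sub} has mean $wK(t)$. If it has stationary increments, then $K$ is linear and there is no memory. This is why the drift enters Theorem~\ref{thm:rough} through a weight.

(ii) We do not claim that complete monotonicity is necessary. But it cannot be replaced by the condition that $h$ is a Bernstein function, which suffices for the inverse subordinator. If a clock exists, then Theorem~\ref{thm:rev} for two-state chains shows that $\Phi(|\cdot|,-\lambda)$ is positive definite for all $\lambda>0$. Its Laplace transform $(q+\lambda q/h(q))^{-1}$ then has nonnegative real part for $\operatorname{Re}q>0$. Letting $\lambda\to\infty$ gives $\operatorname{Re}(h(q)/q)\geq0$. For $h(q)=q+5(1-e^{-q})$, whose kernel is bounded and continuous, this fails near $q=3\pi i/2$.
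\end{remark}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Since $\KK$ is completely monotone, $\widehat\KK$ is a Stieltjes function, and $h=1/\widehat\KK$ is a complete Bernstein function \cite[Theorem~7.3]{SSV}. By \cite[Theorem~6.10]{SSV}, the nonzero complete Bernstein functions are exactly the functions of the form
\begin{equation}\label{eq:exp}
h(q)=h(1)\exp\int_0^\infty\Big(\frac1{1+r}-\frac1{q+r}\Big)\eta(r)\,dr
\end{equation}
with measurable $\eta:[0,\infty)\to[0,1]$. Fix this $\eta$ and put
$$
\mu_r(q):=\exp\int_0^r\frac{\eta(v)}{q+v}\,dv,\qquad z_r:=h(1)\mu_r(1).
$$
Then, as $r\to\infty$,
\begin{equation}\label{eq:norm}
\mu_r(q)/z_r\to\widehat\KK(q)\quad\text{for all }q>0,\qquad\text{and}\qquad z_r\to\infty .
\end{equation}
The first limit is~\eqref{eq:exp}. The second follows from the first, since $\mu_r(q)\geq1$ and $\widehat\KK(q)\to0$ as $q\to\infty$.

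\medskip
\noindent\emph{Step 1: folding and cutting.}
Think of the time axis as a strip of paper which is repeatedly folded and cut, with a hinge joining the two parts after each cut. We define this process for a finite nonempty set $F\subset\R$.

A \emph{configuration} is a finite combinatorial tree, whose vertices are called \emph{piles} and whose edges are called \emph{hinges}, together with \emph{marks}. Each $s\in F$ is a mark of exactly one pile, and each hinge gives one mark to each of the two piles it joins. Every mark has a position in $\R$. The positions in a pile are considered up to a common isometry of $\R$. The \emph{span} of a pile is the open interval between its extreme marks, and its \emph{length} is the length of the span. For a point $x$ of the span which is not the position of a mark, there are two operations.
\begin{itemize}
\item A \emph{fold} at $x$ replaces each position $y$ in this pile by $|y-x|$.
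\item A \emph{cut} at $x$ replaces the pile by two piles, carrying the marks to the left and to the right of $x$ respectively. They are joined by a new hinge, whose two marks are at position $x$.
\end{itemize}
The \emph{$F$-process} is a Markov jump process of configurations. Its parameter $r\geq0$ is called the \emph{stage}. At stage $0$ there is one pile, with the mark $s$ at position $s$ for each $s\in F$. Independently of the others, each pile is cut with intensity $\eta(r)\,dx\,dr$ and folded with intensity $(1-\eta(r))\,dx\,dr$, where $x$ runs over its span. The total length never increases, so the jump rate is at most $\diam F$.

Let $H_r(s,t)$ be the number of hinges on the path between the piles carrying $s$ and $t$ at stage $r$. This is a tree pseudometric on $F$.

For $\emptyset\neq F'\subset F$, the \emph{reduction} of a configuration to $F'$ is the smallest subtree containing the piles which carry the elements of $F'$. In it we retain only the marks from $F'$ and the marks of the hinges of this subtree.

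\begin{lemma}\label{lem:cons}
The reduction of the $F$-process to $F'$ is an $F'$-process. If at some fixed stage the reductions to $F_1,F_2\subset F$ have no pile in common, then their further evolutions are conditionally independent given the past.
\end{lemma}

\begin{proof}
Operations on piles outside the subtree do not change the reduction. Consider an operation at a point $x$ of a pile in the subtree.

Suppose that all retained marks of this pile lie on one side of $x$. A fold then moves them by an isometry. A cut leaves them in one pile, and the new hinge does not belong to the new subtree. In both cases the reduction is unchanged.

Suppose that there are retained marks on both sides of $x$. A fold then acts on the reduction as the fold at $x$. Each retained mark is an element of $F'$ or belongs to a hinge leading to one. So after a cut the new hinge separates two elements of $F'$, and the cut acts on the reduction as the cut at $x$.

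Hence the jump intensities of the reduction depend only on the reduction and the stage, and they are those of the $F'$-process. The second claim holds because distinct piles and their descendants evolve independently.
\end{proof}

The reduction preserves $H_r$ on $F'$. By Kolmogorov's extension theorem, the processes $(H_r(s,t))_{r\geq0}$ can therefore be defined jointly for all $s,t\in\R$. This family is stationary, because positions are only considered up to isometry.

\medskip
\noindent\emph{Step 2: two points at an exponential distance.}
We write $\mathrm{Exp}(q)$ for the exponential law with rate $q$.

\begin{lemma}\label{lem:yule}
Let $S\sim\mathrm{Exp}(q)$ and, given $S$, run the $\{0,S\}$-process. Then $N_r:=1+H_r(0,S)$ is a pure birth process with $N_0=1$, which jumps from $n$ to $n+1$ at rate $n\eta(r)/(q+r)$.
\end{lemma}

\begin{proof}
The piles always form a path from $0$ to $S$, each pile has exactly two marks, and their number is $N_r$. If an operation divides a span into parts of lengths $x$ and $x'$, then a cut produces two piles of lengths $x$ and $x'$, and a fold produces one pile of length $|x-x'|$.

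Let the \emph{record} consist of the stages, the types and the pile indices of the operations performed so far. We prove by induction that, given the record just after an operation at stage $r'$, the lengths are independent and $\mathrm{Exp}(q+r')$-distributed. This holds at the start, with $r'=0$.

Suppose it holds, with $n$ piles. Consider the event that the lengths are $l_1,\dots,l_n$ and that the next operation occurs at stage $r>r'$, in pile $i$, at distance $x\in(0,l_i)$ from its first mark. Its density is
$$
(q+r')^ne^{-(q+r')\sum_jl_j}\,e^{-(r-r')\sum_jl_j}=\frac{(q+r')^n}{(q+r)^{n+1}}\cdot(q+r)^{n+1}e^{-(q+r)(x+x'+\sum_{j\neq i}l_j)},
$$
where $x':=l_i-x$. So, given $r$ and $i$, the $n+1$ variables $x$, $x'$ and $l_j$, $j\neq i$, are independent and $\mathrm{Exp}(q+r)$-distributed. Independently of them, the operation is a cut with probability $\eta(r)$. By lack of memory, $|x-x'|$ is again $\mathrm{Exp}(q+r)$-distributed. This completes the induction for both types of operation.

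The display also shows that, given the record, the next stage $r$ has density $n(q+r')^n/(q+r)^{n+1}$. Its hazard rate is $n/(q+r)$, so cuts occur at rate $n\eta(r)/(q+r)$.
\end{proof}

Thus $N_r$ is a standard Yule process at time $\log\mu_r(q)$, and this time tends to infinity by~\eqref{eq:norm}. By the classical properties of the Yule process \cite[Chapter~III]{AN}, $N_r$ is geometric with mean $\mu_r(q)$, and the $L^2$-bounded martingale $N_r/\mu_r(q)$ converges to an $\mathrm{Exp}(1)$ variable. Put $D_r:=H_r/z_r$. By~\eqref{eq:norm},
\begin{equation}\label{eq:explimit}
D_r(0,S)\ \text{ converges in $L^1$ to an exponential variable with mean }\widehat\KK(q).
\end{equation}

\medskip
\noindent\emph{Step 3: the limit and its law.}
Let $\Delta_{r,r'}(t):=\E|D_r(0,t)-D_{r'}(0,t)|$ for $t\geq0$. The triangle inequality and stationarity give
$$
\Delta_{r,r'}(t)\leq\Delta_{r,r'}(t+y)+\E[D_r(0,y)]+\E[D_{r'}(0,y)],\qquad y>0.
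$$
Integrating against $qe^{-qy}dy$, we get
$$
\Delta_{r,r'}(t)\leq e^{qt}\,\E|D_r(0,S)-D_{r'}(0,S)|+\E[D_r(0,S)]+\E[D_{r'}(0,S)].
$$
By~\eqref{eq:explimit}, $\limsup_{r,r'\to\infty}\Delta_{r,r'}(t)\leq2\widehat\KK(q)$, and $q$ is arbitrary. Hence
$$
D(s,t):=\lim_{r\to\infty}H_r(s,t)/z_r
$$
exists in $L^1$ for all $s,t$. The family $D$ is stationary and is a.s.\ a tree pseudometric on each finite set.

Put $\phi(t):=\E[e^{-\lambda D(0,t)}]$ for $\lambda\geq0$. From~\eqref{eq:explimit} we obtain, by dominated convergence and by Fatou's lemma respectively,
\begin{equation}\label{eq:laplace}
q\widehat\phi(q)=\frac1{1+\lambda\widehat\KK(q)},\qquad\int_0^\infty qe^{-qy}\,\E[D(0,y)]\,dy\leq\widehat\KK(q).
\end{equation}
Averaging $D(0,t)\leq D(0,y)+D(y,t)$ over $y\in(0,t)$ yields
$$
\E[D(0,t)]\leq\frac2t\int_0^t\E[D(0,y)]\,dy\leq2e\,\widehat\KK(1/t)\longrightarrow0\qquad(t\to0).
$$
Therefore $\phi$ is continuous. By~\eqref{eq:laplace} it solves~\eqref{eq:scalar}, so $\phi=\Phi(\cdot,-\lambda)$. Thus $D$ is a stationary clock.

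\medskip
\noindent\emph{Step 4: proof of (i).}
By induction $c_n\leq K^n$. Since $\Phi(t,\cdot)$ is entire,
$$
\E[D(0,t)^n]=n!\,c_n(t)\leq n!\,K(t)^n\leq C_nt^{\kappa n},\qquad 0\leq t\leq1 .
$$
Let $M_j$ be the largest value of $D$ on neighbouring points of $2^{-j}\mathbb Z\cap[-T,T]$. Then $\PP(M_j>2^{-j\kappa'})\leq C_{n,T}\,2^{j-jn(\kappa-\kappa')}$, which is summable in $j$ for large $n$. The Borel-Cantelli lemma and dyadic chaining, which uses only the triangle inequality, give the bound in (i) for dyadic rationals. The continuous extension to $\R\times\R$ is a tree pseudometric. It is a version of $D$, because $D$ is continuous in $L^1$.

\medskip
\noindent\emph{Step 5: proof of (ii).}
We use the following observation twice. Let $\psi$ be bounded and continuous on $[0,\infty)$, and let $q\widehat\psi(q)$ be a bounded Bernstein function which vanishes at $0+$. Then $q\widehat\psi(q)=\int(1-e^{-qy})\nu(dy)$ for a finite measure $\nu$ on $(0,\infty)$. Hence $\psi(t)=\nu((t,\infty))\to0$ as $t\to\infty$.

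Suppose $K(\infty)=\infty$, that is, $h(0+)=0$. For $\psi=\Phi(\cdot,-1)$ we have $q\widehat\psi=h/(1+h)$. So $\psi(T)\to0$, and $D(0,T)\to\infty$ in probability.

Next fix $r>0$ and take $\psi(t):=\PP(H_r(0,t)=0)$. This function is continuous, since $\PP(H_r(t,t')\neq0)\leq r|t-t'|$. By Lemma~\ref{lem:yule}, $q\widehat\psi(q)=1/\mu_r(q)\leq1$. This is a complete Bernstein function, being of the form~\eqref{eq:exp} with $\eta1_{[0,r]}$ in place of $\eta$. It vanishes at $0+$, because by~\eqref{eq:exp} the product $h(q)\mu_r(q)$ has a positive limit as $q\to0$. Hence
\begin{equation}\label{eq:sep}
\PP(H_r(0,T)=0)\to0\qquad(T\to\infty).
\end{equation}

Choose $s_i\in F_i$ and run the process for $F_1\cup(F_2+T)$. Let $\Omega_0$ be the event that $H_r(s_1,s_2+T)\geq1$ and that the reductions to $F_1$ and to $F_2+T$ have not jumped up to stage $r$. On $\Omega_0$, these reductions are two distinct piles, each in its initial state. By Lemma~\ref{lem:cons}, the conditional law of $(D|_{F_1},D|_{F_2+T})$ given $\Omega_0$ is a product measure. The unconditional law is within $\PP(\Omega_0^c)$ of it in total variation, and hence within $3\PP(\Omega_0^c)$ of the product of its own marginals. By~\eqref{eq:sep},
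$$
\limsup_{T\to\infty}\PP(\Omega_0^c)\leq r(\diam F_1+\diam F_2).
$$
Letting $r\to0$ proves (ii).

\medskip
\noindent\emph{Step 6: proof of (iii).}
Here $h(q)=q^\beta$, $\eta\equiv\beta$ and $z_r=(1+r)^\beta$. The $cF$-process at stage $r$ has the law of the $F$-process at stage $cr$, with all positions multiplied by $c$. So $H_r(c\,\cdot,c\,\cdot)$ has the law of $H_{cr}$, and it remains to note that $z_{cr}/z_r\to c^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
A tree pseudometric $\delta$ on a finite set $F$ is realized by a map from $F$ into a finite metric tree $\TT_F$ spanned by its image. This tree is unique up to isometry \cite[Chapter~7]{SS}. For $F'\subset F$, the tree $\TT_{F'}$ is the subtree spanned by $F'$. There are finitely many combinatorial types, and on each of them the edge lengths are linear in $\delta$. So the laws below depend measurably on $\delta$.

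Choose a root $o\in\TT_F$, regard it as a vertex, and orient the edges away from it. Put $\Xi_o:=x$. Then, successively for each edge $e=(v,w)$ of length $a$, run a new copy of $\xi$ from $\Xi_v$ for time $a$. Let $\Xi_w$ be its endpoint and $\Lambda_e$ its occupation measure. For $s,t\in F$ put $X_t:=\Xi_t$, and let $\Lambda_{s,t}$ be the sum of the $\Lambda_e$ over the geodesic from $s$ to $t$.

By the Markov property, subdividing an edge does not change the law of $(X,\Lambda)$. Deleting a branch which does not contain the root does not change the law on the rest of the tree. Now take $\delta=D|_F$ and $o=0$, for finite sets $F\ni0$. The resulting joint laws of $(D,X,\Lambda)$ are consistent, and Kolmogorov's theorem defines $\PP^x$.

\medskip
\noindent(i) Let $\xi_0$ have law $m$ and let $\Lambda$ be the occupation measure of $\xi$ on $[0,a]$. By reversibility, $(\xi_0,\xi_a,\Lambda)$ and $(\xi_a,\xi_0,\Lambda)$ have the same law. So, if $\Xi_o$ has law $m$, the root can be moved to a neighbouring vertex, and hence to any point of the tree, without changing the law. Under $\PP^m$ the conditional law of $(X,\Lambda)|_F$ given $D$ is therefore determined by $D|_F$, by a rule which does not refer to the location of $F$ in $\R$. Stationarity follows from that of $D$. The two-time law is identified in (ii).

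\medskip
\noindent(ii) The tree $\TT_{\{0,t\}}$ is a segment of length $D(0,t)$. So the right hand side of~\eqref{eq:FK} equals $\E[T_{D(0,t)}u_0(x)]$ for any $u_0\in L^2(m)$, where $(T_a)$ is the Feynman-Kac semigroup generated by $L_0+V$. This is~\eqref{eq:sub}.

\medskip
\noindent(iii) Consider functionals of the form
$$
\varphi=\chi(D|_F)\prod_{t\in F}f_t(X_t)\prod_{s,t\in F}\exp\Big(-\int V_{s,t}\,d\Lambda_{s,t}\Big),
$$
with $F$ finite, $|\chi|\leq1$, $|f_t|\leq1$, and bounded $V_{s,t}\geq0$. They form a multiplicative class which generates the $\sigma$-field. Their linear span is thus dense in $L^2$, and it suffices to prove mixing for them.

Fix $D|_F$. For $o\in\TT_F$ let $g_o(x)$ be the expectation of $\varphi$ when the construction is rooted at $o$ and started from $x$. Then $|g_o|\leq1$, and $\bar\varphi:=\int g_o\,dm$ depends only on $D|_F$. Suppose $o$ lies on an edge of length $a$, at distance $y\in[0,a]$ from one endpoint. Then
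$$
g_o=(T'_yg')\,(T'_{a-y}g''),
$$
where $g',g''$ are bounded by $1$ and do not depend on $y$. Here $(T'_y)$ is the Feynman-Kac semigroup with potential $-\sum V_{s,t}$, summed over the pairs whose geodesic contains this edge. Hence $o\mapsto g_o$ is continuous from the compact set $\TT_F$ to $L^2(m)$.

By ergodicity and the spectral theorem, $T^0_Rf\to\int f\,dm$ in $L^2(m)$ as $R\to\infty$. The convergence is uniform on compact sets of $f$. Therefore
$$
\eps_R:=\sup_{o\in\TT_F}\|T^0_R(g_o-\bar\varphi)\|_{L^2(m)}
$$
decreases to $0$, and $\E[\eps_R]\to0$ by dominated convergence.

Let $\varphi_1,\varphi_2$ be two such functionals, with sets $F_1,F_2$, and let $\eps_R$ belong to $\varphi_1$. Let $\rho_T$ be the distance between the subtrees $\TT_{F_1}$ and $\TT_{F_2+T}$ of $\TT_{F_1\cup(F_2+T)}$. The laws of their diameters do not depend on $T$, so $\rho_T\to\infty$ in probability by Theorem~\ref{thm:clock}~(ii). If $\rho_T\geq R>0$, the two subtrees are joined by a segment with endpoints $o_1$ and $o_2$. Rooting at $o_1$, we find
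$$
\E^m[\varphi_1\cdot\varphi_2\circ\theta_T\,|\,D]=\big\langle g^{(1)}_{o_1},T^0_{\rho_T}g^{(2)}_{o_2}\big\rangle=\big\langle T^0_{\rho_T}g^{(1)}_{o_1},g^{(2)}_{o_2}\big\rangle ,
$$
where $g^{(1)}$ and $g^{(2)}$ belong to $\varphi_1$ and $\varphi_2\circ\theta_T$. This differs from $\bar\varphi_1\cdot\bar\varphi_2\circ\theta_T$ by at most $\eps_R$. Hence
$$
\big|\E^m[\varphi_1\cdot\varphi_2\circ\theta_T]-\E[\bar\varphi_1\cdot\bar\varphi_2\circ\theta_T]\big|\leq\E[\eps_R]+2\PP(\rho_T<R).
$$
By Theorem~\ref{thm:clock}~(ii), $\E[\bar\varphi_1\cdot\bar\varphi_2\circ\theta_T]\to\E^m[\varphi_1]\,\E^m[\varphi_2]$. Let $T\to\infty$ and then $R\to\infty$.

\medskip
\noindent(iv) Take a real $f\in L^2(m)$ with mean $0$ and norm $1$, and let $\nu_f$ be its spectral measure for $-L_0$. We have $\E[A(t)]=c_1(t)=K(t)$. By Jensen's inequality, every stationary stochastic solution satisfies
$$
\E[f(X_0)f(X_t)]=\int\E\big[e^{-\lambda A(t)}\big]\nu_f(d\lambda)\geq\int e^{-\lambda K(\infty)}\nu_f(d\lambda)>0,\qquad t\geq0 .
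$$
For an ergodic process, the time averages of the left hand side would tend to $0$ by the mean ergodic theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levy}]
The construction of $\PP^x$ above did not use the measure $m$. We apply it to $\xi$, started from the unit. Given $D$, the increments $\Xi_v^{-1}\Xi_w$ along the edges are independent, and on an edge of length $a$ the increment has the law of $\xi_a$. Reversing an edge inverts its increment. By symmetry, this description is therefore valid for every orientation of the edges.

The variable $X_s^{-1}X_t$ is the ordered product of the increments along the geodesic from $s$ to $t$. So the conditional law of $(X_s^{-1}X_t)_{s,t\in F}$ depends only on $D|_F$. This gives stationarity and the stated law.

The increments on $F_1$ and on $F_2+T$ are conditionally independent on the event $\{\rho_T>0\}$. If $K(\infty)=\infty$, the probability of this event tends to $1$, and mixing follows from Theorem~\ref{thm:clock}~(ii). The last assertion follows from~\eqref{eq:sub}, Theorem~\ref{thm:clock}~(iii) and the scaling of the $2\gamma$-stable process.
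\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:rev} shows that (a) implies (b), and (c) is a special case of (b).

Assume (c). For $n\geq3$ there is a finite connected $n$-regular graph of girth larger than $2n^2+1$, see~\cite{ES}. Its balls of radius $n^2$ for the graph distance $\dist_n$ are trees. Let $\xi^n$ be the simple random walk on it with jump rate $n$, let $X^n$ be a stationary stochastic solution, and put
$$
D^{(n)}(s,t):=\dist_n(X^n_s,X^n_t)/n .
$$
Up to time $a$, the walk $\xi^n$ makes a Poisson number $J$ of steps, with mean $na$. Each of the first $n^2$ steps changes the distance to the starting point by $\pm1$, and decreases it with conditional probability at most $1/n$. Thus
$$
\E\big[\,|J-\dist_n(\xi^n_0,\xi^n_a)|\;;\,J\leq n^2\big]\leq2a ,
$$
and so $\dist_n(\xi^n_0,\xi^n_a)/n\to a$ in probability.

For $s\leq t$, the pair $(X_s^n,X_t^n)$ has the law of $(\xi^n_0,\xi^n_{A(t-s)})$ with an independent $A(t-s)$. Hence $D^{(n)}(s,t)$ converges in law to $A(|t-s|)$. In particular, the laws of $D^{(n)}|_F$ are tight for each finite $F$.

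With probability tending to $1$, the points $X^n_t$, $t\in F$, are at mutual distances at most $n^2/2$. The geodesics between them then lie in one ball of radius $n^2$, so $D^{(n)}|_F$ is a tree pseudometric. The set of tree pseudometrics on $F$ is closed.

Take the limits of the laws of $D^{(n)}|_F$, for all finite $F$, along one free ultrafilter. These limits are consistent, shift-invariant and concentrated on tree pseudometrics. By Kolmogorov's theorem they define a stationary clock.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We use the following facts about rough differential equations with $C_b^\infty$ vector fields; see \cite[Chapters~10, 11, 13 and~17]{FV}.
\begin{itemize}
\item[(R1)] The solutions form a flow. On a compact time interval the flow maps are Lipschitz, uniformly in the initial and the final time. Reversing the driving path inverts the flow map.
\item[(R2)] Let $\bw$ be a geometric $p'$-rough path and let $\vartheta\in(N,N+1)$ with $\vartheta>p'$. Let $S_N(\bw)$ be the total increment of the step-$N$ lift of $\bw$, and let $\mathcal E(y,S_N(\bw))$ be the corresponding step-$N$ Euler approximation started from $y$. It differs from the endpoint of the solution started from $y$ by at most $C\|\bw\|_{p'\text{-var}}^\vartheta$, with $C$ independent of $y$ and $\bw$.
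\item[(R3)] The solution driven by $\bB$ is a.s.\ the Stratonovich solution. The homogeneous $5/2$-variation norm of $\bB$ on $[0,a]$ has the law of $\sqrt a$ times a variable with finite moments of all orders.
\end{itemize}

Fix $\kappa'\in(2/p,\kappa)$ and $\vartheta\in(p,N+1)$. We condition on $D=\delta$. By Theorem~\ref{thm:clock}~(i), we may assume that $\delta$ is a tree pseudometric with $\delta(s,s')\leq C|s-s'|^{\kappa'}$ on bounded sets. We write $\E^\delta$ for the conditional expectation; constants may depend on $\delta$.

\medskip
\noindent(i) Let $\|\cdot\|$ be the Carnot-Carath\'eodory norm on $G^N(\R^d)$. By Brownian scaling,
$$
\E^\delta\|\bX_s^{-1}\bX_{s'}\|^j=\delta(s,s')^{j/2}\,\E\|\bB_1\|^j\leq C_j|s-s'|^{j\kappa'/2},\qquad j\geq1 .
$$
By Kolmogorov's criterion, $\bX$ has a version which is locally H\"older continuous of every order below $\kappa'/2$. Since $\kappa'/2>1/p$, it is a geometric $1/p$-H\"older rough path. This version is the continuous extension from dyadic times, so it is defined jointly with $D$.

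Stationarity and mixing are contained in Corollary~\ref{cor:levy}. Given $D$, the components of $X$ are independent and centred, and $\E[(X^i_t-X^i_s)^2]=\E[D(s,t)]=K(|t-s|)$. This gives the covariance. For the kernel in~\eqref{eq:frac}, self-similarity follows from Theorem~\ref{thm:clock}~(iii) and Brownian scaling. In this case $D(0,t)$ has the law of $A_\beta t^\beta$, which identifies the marginals and the covariance with those of $\sqrt{A_\beta}\,B^{\beta/2}$.

\medskip
\noindent(ii) Apply the tree construction, rooted at $0$, to the Markov process $(\bB,\zeta^x)$. This gives a process $(\bX_s,Y_s)_{s\in\R}$ whose first component has the law of the process in (i); we take its continuous version. We claim that
\begin{equation}\label{eq:ident}
Y_s=Z^x_s\quad\text{a.s., for every }s\geq0 .
\end{equation}

Let $s'<s''$ lie in $[0,s]$. The tree spanned by $0,s',s''$ is a possibly degenerate tripod. Let $a'$ and $a''$ be the distances from its centre to $s'$ and $s''$, so that $a'+a''=\delta(s',s'')$. The law of $(\bX,Y)$ at these three times is realized by independent Brownian motions on the three legs. In this realization, $Y_{s'}$ and $Y_{s''}$ are the endpoints of solutions which start from a common point and are driven by Brownian rough paths $\bB'|_{[0,a']}$ and $\bB''|_{[0,a'']}$.

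Let $\bw$ be the reversal of the first of these paths, followed by the second. By (R1) and (R3), the solution driven by $\bw$ and started from $Y_{s'}$ ends at $Y_{s''}$. Moreover, $S_N(\bw)=\bX_{s'}^{-1}\bX_{s''}$. The estimate (R2) is pathwise and uniform in the starting point, so it applies although $Y_{s'}$ depends on $\bw$. With $p'=5/2$ it shows that
$$
R(s',s''):=\big|Y_{s''}-\mathcal E(Y_{s'},\bX_{s'}^{-1}\bX_{s''})\big|
$$
satisfies
\begin{equation}\label{eq:rem}
\E^\delta[R(s',s'')]\leq C\delta(s',s'')^{\vartheta/2}\leq C|s''-s'|^{\vartheta/p}.
\end{equation}

Let $\Psi_{s',s''}$ be the flow of~\eqref{eq:rde}, and let $M<\infty$ be its random Lipschitz constant on $[0,s]$ from (R1). Put $s_j:=js/l$ for $j=0,\dots,l$. We telescope $\Psi_{s_j,s}(Y_{s_j})$ and apply (R2) to $\bX$ with $p'=p$. This gives
\begin{align*}
|Y_s-Z^x_s|&\leq M\sum_{j=0}^{l-1}\big|Y_{s_{j+1}}-\Psi_{s_j,s_{j+1}}(Y_{s_j})\big|\\
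&\leq M\sum_{j=0}^{l-1}R(s_j,s_{j+1})+CM\,\|\bX\|^\vartheta_{1/p\text{-H\"ol};[0,s]}\;l\,(s/l)^{\vartheta/p}.
\end{align*}
Since $\vartheta>p$, the right hand side tends to $0$ in probability as $l\to\infty$, by~\eqref{eq:rem}. This proves~\eqref{eq:ident}.

It remains to locate the times $\tau_a$ in the tree; given $D=\delta$, they are deterministic. For $s\in[0,t]$ put
$$
g(s):=\tfrac12\big(\delta(0,s)+\delta(0,t)-\delta(s,t)\big),\qquad e(s):=\delta(0,s)-g(s).
$$
The projection of $s$ onto the geodesic from $0$ to $t$ is at distance $g(s)$ from $0$, and $e(s)$ is the distance from $s$ to this geodesic. If $g(s)\neq g(s')$, then the path from $s$ to $s'$ meets the geodesic, and so $e(s')\leq\delta(s,s')$.

For $a>0$ we have $g(s)<a=g(\tau_a)$ for all $s\in[0,\tau_a)$. Letting $s\uparrow\tau_a$ and using the continuity of $\delta$, we get $e(\tau_a)=0$. Hence $\tau_a$ is the point of the geodesic at distance $a$ from $0$; this is also true for $a=0$.

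So the tree spanned by $0$, $t$ and finitely many $\tau_a$ is the segment $[0,\delta(0,t)]$, with $\tau_a$ at position $a$. By the construction and~\eqref{eq:ident}, $(X_{\tau_a},Z^x_{\tau_a})_a$ has the finite-dimensional distributions of $(B_a,\zeta_a^x)_a$, and its terminal value is a.s.\ $(X_t,Z_t^x)$. The map $a\mapsto\tau_a$ is left-continuous, so this process has left-continuous paths. It is also a.s.\ uniformly continuous on the rationals. Therefore it is a.s.\ continuous, and (ii) follows.

\medskip
\noindent(iii) The measure $d\ell_t$ is the image of Lebesgue measure on $[0,D(0,t)]$ under $a\mapsto\tau_a$. By (ii) and~\eqref{eq:classical}, the conditional expectation given $D$ of the expression in (iii) is therefore $T_{D(0,t)}u_0(x)$. Since $D(0,t)$ has the law of $A(t)$, we obtain $u(t)=\Phi(t,L)u_0$. This solves~\eqref{eq:main} by the subordination principle~\eqref{eq:sub}.
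\end{proof}

\end{document}
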